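\documentclass{article}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Greedy scaling and an elementary proof of the\\
minimax correspondence for weighted slice rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Questions about matrix multiplication, entanglement and cap sets all lead to large powers of a fixed tensor. Christandl, Lysikov and Zuiddam (J.~Math.\ Pures Appl.\ 2023) proved that two families of parameters of a complex tensor determine each other through a minimax correspondence:
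\begin{itemize}
  \item the \emph{asymptotic weighted slice ranks}, which count the slices needed to write its powers,
  \item and the \emph{quantum functionals}, which maximize marginal entropies over its orbit closure.
\end{itemize}
We give a short, self-contained proof of this correspondence and of their entropy formula for the asymptotic weighted slice rank, for all weights and for tensors of every order.

The proof repeatedly rescales one leg of low entropy by a small power of its marginal. The accumulated rescalings yield asymptotically optimal slice decompositions, and the frequencies with which the legs are chosen yield the optimal quantum functional. We use no representation theory, invariant theory or geodesic convexity. We also need neither a minimax theorem nor the convexity of the moment polytope.
\end{abstract}

\section{Introduction}

The behaviour of a tensor under large Kronecker powers controls the cost of matrix multiplication~\cite{Str88,Str91}, the rates of entanglement transformations~\cite{CVZ}, and the known bounds on cap sets~\cite{Tao,BCC}. Two tools for studying such powers look quite different:
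\begin{itemize}
  \item \emph{slice rank}~\cite{Tao,ST} is algebraic and is defined by a minimum over decompositions,
  \item the \emph{quantum functionals}~\cite{CVZ} are analytic and are defined by a maximum of entropies.
\end{itemize}
Christandl, Lysikov and Zuiddam~\cite{CLZ} showed that, once the legs of the tensor are given weights, the two tools carry the same asymptotic information over~$\C$. Their two main results are Theorems~\ref{thm:formula} and~\ref{thm:minimax} below. In this paper we derive both from three elementary statements:
\begin{itemize}
  \item large marginal entropies rule out small slice decompositions (Lemma~\ref{lem:lower}),
  \item suitable weights on basis vectors produce small slice decompositions (Lemma~\ref{lem:upper}),
  \item and a greedy scaling process finds weights for which these two bounds meet (Proposition~\ref{prop:greedy}).
\end{itemize}
The first two are proved by familiar arguments. The new part is the proof of the third, which takes less than a page. The rest of the introduction gives the definitions and statements and compares our proof with earlier ones.

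\textbf{Notation.} Throughout, $T$ is a nonzero tensor in $V_1\otimes\dots\otimes V_d$, where $V_i=\C^{m_i}$ has the standard inner product. We call $V_i$ the $i$th \emph{leg}. The Kronecker power $T^{\otimes n}$ has legs $V_i^{\otimes n}$. We write $\GL\cdot T$ for the orbit of $T$ under $\GL(V_1)\times\dots\times\GL(V_d)$. The entropy of a probability vector $q$ is $H(q)=-\sum_j q(j)\log q(j)$. Logarithms are natural, so our $e^{H}$ is the number written $2^H$ in~\cite{CLZ}.

\subsection{Weighted slice rank}

\begin{definition}[Slice decompositions]
A \emph{slice decomposition} of $T$ of size $(r_1,\dots,r_d)$ is a choice of subspaces $W_i\subseteq V_i$ with $\dim W_i=r_i$ and
\[
  T\in\sum_{i=1}^d V_1\otimes\dots\otimes V_{i-1}\otimes W_i\otimes V_{i+1}\otimes\dots\otimes V_d .
\]
\end{definition}

\begin{definition}[Weighted slice rank~\cite{CLZ}]
Let $\Xi=\{\xi\in\R_{\geq0}^d \mid \max_i\xi_i=1\}$. For $\xi\in\Xi$, the \emph{$\xi$-weighted slice rank} $S_\xi(T)$ is the least value of $\sum_{i:\,\xi_i>0}r_i^{1/\xi_i}$ over the slice decompositions of $T$ in which $r_i=0$ whenever $\xi_i=0$.
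\end{definition}

For $d=3$, the weights $(1,1,1)$, $(1,1,0)$ and $(1,0,0)$ give the slice rank, a non-commutative rank and a flattening rank, respectively.

\subsection{Asymptotic weighted slice rank}

The \emph{asymptotic $\xi$-weighted slice rank} is
\[
  G_\xi(T)=\limsup_{n\to\infty}S_\xi(T^{\otimes n})^{1/n}.
\]
Its value is expressed through marginals. For a nonzero tensor $X$, let $X_{(i)}$ be the matrix of its coefficients with rows indexed by leg $i$ and columns indexed by the other legs. The $i$th \emph{marginal} of $X$ is
\[
  \rho_i(X)=X_{(i)}X_{(i)}^*/\|X\|^2 .
\]
It is positive semidefinite of trace one, and $\rho_i(X^{\otimes n})=\rho_i(X)^{\otimes n}$. If $M^{(i)}$ denotes a matrix $M$ acting on leg $i$, then
\begin{equation}\label{eq:marginal}
  \|M^{(i)}X\|^2=\|X\|^2\,\tr\bigl(M\rho_i(X)M^*\bigr).
\end{equation}
Let $p_i(X)$ be the vector of eigenvalues of $\rho_i(X)$ in non-increasing order. The \emph{moment polytope} of $T$ is
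\[
  \Pi(T)=\bigl\{(p_1(X),\dots,p_d(X)) \bigm| X\in\overline{\GL\cdot T},\ X\neq0\bigr\}.
\]
It is compact, since we may restrict to $\|X\|=1$. We use nothing about it beyond this definition. For $p\in\Pi(T)$ we write $H(p)=(H(p_1),\dots,H(p_d))$, and we put
\[
  E_\xi(T)=\max_{p\in\Pi(T)}\ \min_{i:\,\xi_i>0}\frac{H(p_i)}{\xi_i}.
\]

\begin{theorem}[\cite{CLZ}]\label{thm:formula}
For every $\xi\in\Xi$ the sequence $S_\xi(T^{\otimes n})^{1/n}$ converges, and
\[
  G_\xi(T)=e^{E_\xi(T)}.
\]
\end{theorem}

The case $\xi=(1,\dots,1)$ goes back to~\cite{CVZ}. The proof in~\cite{CLZ} splits $T^{\otimes n}$ by Schur--Weyl duality and bounds the ranks of the pieces from below with a theorem of Kempf. It then relies on dimension estimates for the irreducible representations, on the semigroup property of the nonzero pieces, and on the theorem that these pieces describe $\Pi(T)$. Our proof uses none of this. It also gives $S_\xi(T^{\otimes n})\leq d\,G_\xi(T)^n$ for every $n$, where the proof in~\cite{CLZ} has a polynomial in $n$ in place of the factor~$d$.

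\subsection{Quantum functionals}

Let $\Theta$ be the set of probability vectors in $\R^d$, and let $\Theta(\xi)$ consist of those $\theta\in\Theta$ with $\theta_i=0$ whenever $\xi_i=0$. The \emph{quantum functional}~\cite{CVZ} with parameter $\theta\in\Theta$ is
\[
  F_\theta(T)=\max_{p\in\Pi(T)}e^{\langle\theta,H(p)\rangle}.
\]

\begin{theorem}[Minimax correspondence~\cite{CLZ}]\label{thm:minimax}
For every $\xi\in\Xi$,
\begin{equation}\label{eq:GfromF}
  G_\xi(T)=\min_{\theta\in\Theta(\xi)}F_\theta(T)^{1/\langle\theta,\xi\rangle},
\end{equation}
and for every $\theta\in\Theta$,
\begin{equation}\label{eq:FfromG}
  F_\theta(T)=\max_{\xi\in\Xi}G_\xi(T)^{\langle\theta,\xi\rangle}.
\end{equation}
\end{theorem}

In~\cite{CLZ}, equation~\eqref{eq:GfromF} is deduced from Theorem~\ref{thm:formula} by von Neumann's minimax theorem. That step requires the deep fact that $\Pi(T)$ is convex. In our proof the minimizing $\theta$ comes out of the same construction as the slice decompositions.

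\subsection{Greedy scaling}

By the definition of $E_\xi(T)$, every tensor in the orbit of $T$ has a leg $i$ with $\xi_i>0$ whose entropy is at most $\xi_iE_\xi(T)$. We apply a small negative power of the marginal to such a leg, and repeat. The low entropy keeps the norm of the tensor from growing quickly. On the other hand, the marginals have trace one, and this forces the accumulated maps to stretch most directions quickly. Hence $T$ has no component along the product directions that are stretched fastest. These vanishing coefficients give the slice decompositions.

Several recent works are close to this one.
\begin{itemize}
  \item \textbf{Support functionals.} Sakabe, Do\u{g}an and Walter~\cite{SDW} showed that entropy optimization over $\Pi(T)$ agrees with entropy optimization over the support of $T$ in the best basis. Combined with counting types, this gives the upper bound in Theorem~\ref{thm:formula} without representation theory. Proposition~\ref{prop:greedy} is a dual form of one case of their theorem, so what we contribute is its proof. Theirs rests on Hirai's strong duality theorem for Hadamard manifolds~\cite{Hirai}.
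  \item \textbf{Scaling.} Rescaling by powers of the marginals is the entropy case of Hirai's gradient flow~\cite{Hirai}. Its discrete form is the entropic tensor scaling of Do\u{g}an, Sakabe and Walter~\cite{DSW}, who prove convergence to $F_\theta(T)$ for a given $\theta$ by developing mirror descent on Hadamard manifolds. Treating one badly behaved leg at a time is familiar from alternating tensor scaling~\cite{BGOWW}. We let the process choose $\theta$, and we never have to show that the tensors or their entropies converge. Our analysis consists of a bound on the norm and H\"older's inequality for a product of matrices.
  \item \textbf{Approximate slice rank.} Yan and Gan~\cite{YG} determine the slice rank needed to approximate large powers. Their complex lower bound uses typical subspaces of a rescaled tensor, which is also the idea of Lemma~\ref{lem:lower}, and they too measure scalings by traces of inverse powers. Their duality argument uses Sion's minimax theorem, the three-lines theorem and regularized optimizers. They also describe work of Barez on asymptotic slice rank in arbitrary characteristic, which uses invariant theory.
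  \item \textbf{Interpolation.} Vrana and Zuiddam~\cite{VZ} construct spectral points by an elementary interpolation between flattening ranks. They use representation theory to identify these with the functionals $F_\theta$ defined above.
\end{itemize}
From linear algebra we use the singular value and QR decompositions. From analysis we use the Jensen and AM--GM inequalities, the weak law of large numbers, and the existence of convergent subsequences in a compact set.

\subsection{Organization of the paper}

Section~\ref{sec:slices} contains the lower and upper bounds for slice decompositions of powers. Section~\ref{sec:greedy} analyzes the greedy process. Section~\ref{sec:minimax} deduces Theorems~\ref{thm:formula} and~\ref{thm:minimax}. Appendix~\ref{sec:holder} proves the classical matrix inequality used in Section~\ref{sec:greedy}.

\section{Slice decompositions of tensor powers}\label{sec:slices}

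In this section we give one obstruction to small slice decompositions of $T^{\otimes n}$ and one construction of them. For a vector $q\in\R^m_{\geq 0}$, we index the entries of $q^{\otimes n}$ by words $w\in\{1,\dots,m\}^n$.

\subsection{Lower bound from marginals}

The obstruction is a union bound followed by the usual converse to source coding, as in~\cite{Schumacher}; compare~\cite{YG}.

\begin{lemma}\label{lem:lower}
Let $p\in\Pi(T)$ and let $b\in\R^d$ satisfy $b_i<H(p_i)$ for all $i$. If $n$ is large enough, then $T^{\otimes n}$ has no slice decomposition with $r_i\leq e^{nb_i}$ for all $i$.
\end{lemma}

\begin{proof}
Let $\mu(q,r)$ denote the sum of the $r$ largest entries of $q$. We claim that the size of any slice decomposition of $T^{\otimes n}$ satisfies
\begin{equation}\label{eq:union}
  \sum_{i=1}^d\mu(p_i^{\otimes n},r_i)\geq1 .
\end{equation}
The left side is continuous in $p$, so for this claim we may assume that $p_i=p_i(X)$ for a unit tensor $X\in\GL\cdot T$. Then $Y=X^{\otimes n}$ has a slice decomposition $W_1,\dots,W_d$ of the same size. Let $P_i$ be the orthogonal projection onto $W_i$. The product $\prod_i(1-P_i^{(i)})$ annihilates $Y$. Since the $P_i^{(i)}$ are commuting projections, we have $1-\prod_i(1-P_i^{(i)})\leq\sum_iP_i^{(i)}$. With~\eqref{eq:marginal} this gives
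\[
  1\leq\sum_i\|P_i^{(i)}Y\|^2=\sum_i\tr\bigl(P_i\,\rho_i(X)^{\otimes n}\bigr).
\]
In an eigenbasis of $\rho_i(X)^{\otimes n}$, the diagonal entries of $P_i$ lie in $[0,1]$ and sum to $r_i$. So the $i$th trace is at most $\mu(p_i^{\otimes n},r_i)$, which proves~\eqref{eq:union}.

Now fix $c_i$ with $b_i<c_i<H(p_i)$. By the weak law of large numbers, the words $w$ with $p_i^{\otimes n}(w)>e^{-nc_i}$ have total probability $o(1)$. If $r_i\leq e^{nb_i}$, it follows that
\[
  \mu(p_i^{\otimes n},r_i)\leq o(1)+e^{nb_i}e^{-nc_i}=o(1).
\]
For large $n$, by~\eqref{eq:union}, this cannot hold for all $i$.
\end{proof}

\subsection{Upper bound from certificates}

The construction is the weight-counting argument behind the cap set bound~\cite{Tao,ST,BCC}, written multiplicatively.

\begin{definition}[Certificates]
Let $\theta\in\Theta$ and $c\in\R$. A \emph{$(\theta,c)$-certificate} for $T$ consists of a basis of each $V_i$ and vectors $q_i\in\R_{\geq0}^{m_i}$ with $\sum_jq_i(j)\leq1$, such that
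\begin{equation}\label{eq:certificate}
  \prod_{i:\,\theta_i>0}q_i(j_i)^{\theta_i}\geq e^{-c}
\end{equation}
whenever the coefficient of $T$ at $(j_1,\dots,j_d)$ in these bases is nonzero.
\end{definition}

\begin{lemma}\label{lem:upper}
Suppose that $T$ has a $(\theta,c)$-certificate, and let $b\in\R^d$ satisfy $\langle\theta,b\rangle=c$. Then for every $n\geq1$ the power $T^{\otimes n}$ has a slice decomposition with $r_i\leq e^{nb_i}$ for all $i$, and with $r_i=0$ whenever $\theta_i=0$.
\end{lemma}

\begin{proof}
If $\theta_i=0$, let $W_i=0$. Otherwise let $W_i\subseteq V_i^{\otimes n}$ be spanned by the product basis vectors whose word $w$ satisfies $e^{nb_i}q_i^{\otimes n}(w)\geq1$. There are at most $e^{nb_i}$ such words, because the entries of $q_i^{\otimes n}$ sum to at most one.

Suppose that $T^{\otimes n}$ has a nonzero coefficient at the tuple of words $(w_1,\dots,w_d)$. Multiplying~\eqref{eq:certificate} over the $n$ positions gives
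\[
  \prod_{i:\,\theta_i>0}\bigl(e^{nb_i}q_i^{\otimes n}(w_i)\bigr)^{\theta_i}\geq1 .
\]
Some factor is therefore at least one, and for that $i$ the basis vector indexed by $w_i$ lies in $W_i$.
\end{proof}

\begin{example}
Let $T=e_1\otimes e_1\otimes e_2+e_1\otimes e_2\otimes e_1+e_2\otimes e_1\otimes e_1$. Each marginal has spectrum $(\frac23,\frac13)$, with entropy $h=\frac13\log\frac{27}{4}$. The standard bases and the vectors $q_i=(\frac23,\frac13)$ form a $(\theta,h)$-certificate for uniform $\theta$. The two lemmas thus recover the known value $G_{(1,1,1)}(T)=e^h\approx1.89$.
\end{example}

\section{Greedy scaling}\label{sec:greedy}

In this section we construct, for every tensor and every weight, a certificate that matches the lower bound.

\begin{proposition}\label{prop:greedy}
Let $\xi\in\Xi$ and $E=E_\xi(T)$. There is a $\theta\in\Theta(\xi)$ such that $T$ has a $(\theta,E\langle\theta,\xi\rangle)$-certificate.
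\end{proposition}

We need two estimates. The first controls a single rescaling step.

\begin{lemma}\label{lem:step}
If $q$ is a positive probability vector with at most $m$ entries and $0<s\leq\frac12$, then
\[
  \sum_jq(j)^{1-s}\leq\exp\bigl(sH(q)+2ms^2\bigr).
\]
\end{lemma}

\begin{proof}
For $y\geq0$ we have $e^y\leq1+y+\frac12y^2e^y$. Take $y=-s\log x$ with $0<x\leq1$, and note that $x^{1-s}\log^2x\leq\sqrt{x}\log^2x\leq16/e^2<4$. This gives $x^{1-s}\leq x-sx\log x+2s^2$. Hence the sum is at most $1+sH(q)+2ms^2$.
\end{proof}

The second controls a product of steps. It is a case of H\"older's inequality for Schatten quasi-norms, which goes back to Horn~\cite{Horn}. We include a short proof in Appendix~\ref{sec:holder}.

\begin{lemma}\label{lem:holder}
Let $k\geq0$ and $0<s\leq1$, and let $\sigma_1,\dots,\sigma_k$ be positive definite $m\times m$ matrices of trace one. Then
\[
  \sigma_1^{s/2}\cdots\sigma_k^{s/2}=U\diag(q)^{ks/2}\,U'
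\]
for some unitary matrices $U,U'$ and some positive vector $q$ with $\sum_jq(j)\leq1$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:greedy}]
The only property of $E$ that we use is the following:
\begin{equation}\label{eq:lowleg}
  \text{every $X\in\GL\cdot T$ has a leg $i$ with $\xi_i>0$ and $H(p_i(X))\leq E\xi_i$.}
\end{equation}
This remains true if we replace each $V_i$ by the column space of $T_{(i)}$, since the orbit can only shrink and the marginals only lose zero eigenvalues. A certificate in the smaller spaces extends to the original ones by giving the added basis vectors weight zero. We may therefore assume that all marginals of all tensors in the orbit are positive definite. We also assume $\|T\|=1$, and put $m=\max_im_i$.

\emph{The process.} Fix an integer $N\geq2$ and let $s=1/N$. Start with $X=T$ and repeat the following step $N^2$ times:
\begin{center}
choose a leg $i$ as in~\eqref{eq:lowleg} and apply $\rho_i(X)^{-s/2}$ to that leg of $X$.
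\end{center}
Let $\theta_i$ be the fraction of the steps in which leg $i$ is chosen. Then $\theta\in\Theta(\xi)$.

\emph{The norm.} By~\eqref{eq:marginal} and Lemma~\ref{lem:step}, a step on leg $i$ multiplies $\|X\|^2$ by
\[
  \tr\bigl(\rho_i(X)^{1-s}\bigr)\leq\exp\bigl(E\xi_i/N+2m/N^2\bigr).
\]
So the final tensor $X$ satisfies
\begin{equation}\label{eq:norm}
  \|X\|^2\leq\exp\bigl(NE\langle\theta,\xi\rangle+2m\bigr).
\end{equation}

\emph{The coefficients.} Undoing the steps gives $T=(A_1\otimes\dots\otimes A_d)X$, where $A_i$ is a product of $N^2\theta_i$ matrices $\sigma^{s/2}$, each $\sigma$ being a marginal. By Lemma~\ref{lem:holder},
\[
  A_i=U_i\diag(q_i)^{N\theta_i/2}\,U_i',
\]
where $U_i,U_i'$ are unitary and $q_i$ is positive with $\sum_jq_i(j)\leq1$. Take the columns of $U_i$ as a basis of $V_i$, and let $t_{j_1\dots j_d}$ be the coefficients of $T$ in these bases. Then $t_{j_1\dots j_d}$ equals $\prod_iq_i(j_i)^{N\theta_i/2}$ times an entry of $(U_1'\otimes\dots\otimes U_d')X$. That entry has absolute value at most $\|X\|$, so~\eqref{eq:norm} gives
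\begin{equation}\label{eq:coefficient}
  |t_{j_1\dots j_d}|^{2/N}\leq e^{E\langle\theta,\xi\rangle+2m/N}\prod_{i=1}^dq_i(j_i)^{\theta_i}.
\end{equation}

\emph{The limit.} The data $\theta$, $U_i$, $q_i$ depend on $N$ and lie in compact sets. Let $N\to\infty$ along a subsequence on which they all converge. The limit of $\theta$ lies in $\Theta(\xi)$. If the coefficient of $T$ at $(j_1,\dots,j_d)$ in the limiting bases is nonzero, then the left side of~\eqref{eq:coefficient} tends to $1$. On the right side every factor $q_i(j_i)^{\theta_i}$ is at most one, so we may drop those with $\theta_i\to0$. The other factors converge, as $x^y$ is continuous on $[0,1]\times(0,1]$. Thus the limiting data satisfy~\eqref{eq:certificate} with $c=E\langle\theta,\xi\rangle$.
\end{proof}

\section{Minimax correspondence}\label{sec:minimax}

We now obtain both theorems from the certificate of Proposition~\ref{prop:greedy}, by making two different choices of $b$ in Lemma~\ref{lem:upper}. Given $\xi\in\Xi$, write $E=E_\xi(T)$, let $\theta^*\in\Theta(\xi)$ be the vector provided by the proposition, and let $p^*\in\Pi(T)$ attain the maximum that defines $E$. Then
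\begin{equation}\label{eq:optimal}
  H(p_i^*)\geq E\xi_i\quad\text{for all $i$.}
\end{equation}

\subsection{Asymptotic weighted slice rank}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Lemma~\ref{lem:upper} with $b=E\xi$ gives a slice decomposition of $T^{\otimes n}$ with $r_i\leq e^{nE\xi_i}$. If $\xi_i=0$, then $\theta^*_i=0$ and so $r_i=0$. Therefore
\[
  S_\xi(T^{\otimes n})\leq d\,e^{nE}\quad\text{for all $n\geq1$.}
\]

For the lower bound let $E'<E$. Put $b_i=E'\xi_i$ if $\xi_i>0$, and $b_i=-1$ if $\xi_i=0$. By~\eqref{eq:optimal} we have $b_i<H(p_i^*)$ for all $i$. A decomposition witnessing $S_\xi(T^{\otimes n})\leq e^{nE'}$ would have $r_i\leq e^{nb_i}$ for all~$i$. By Lemma~\ref{lem:lower} there is none when $n$ is large. Hence $S_\xi(T^{\otimes n})^{1/n}$ converges to $e^E$.
\end{proof}

\subsection{Quantum functionals}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
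By~\eqref{eq:optimal} and Theorem~\ref{thm:formula}, for all $\xi\in\Xi$ and $\theta\in\Theta$,
\begin{equation}\label{eq:weak}
  F_\theta(T)\geq e^{\langle\theta,H(p^*)\rangle}\geq e^{E\langle\theta,\xi\rangle}=G_\xi(T)^{\langle\theta,\xi\rangle}.
\end{equation}
It remains to show that equality is attained when either $\xi$ or $\theta$ is prescribed.

Let $\xi$ be given. Suppose that some $p\in\Pi(T)$ has $\delta=\langle\theta^*,H(p)\rangle-E\langle\theta^*,\xi\rangle>0$. Put $b_i=H(p_i)-\delta$, so that $\langle\theta^*,b\rangle=E\langle\theta^*,\xi\rangle$. By Lemma~\ref{lem:upper}, every power $T^{\otimes n}$ has a slice decomposition with $r_i\leq e^{nb_i}$ for all $i$. This contradicts Lemma~\ref{lem:lower}. So~\eqref{eq:weak} is an equality for $\theta=\theta^*$. Since $\langle\theta,\xi\rangle>0$ for all $\theta\in\Theta(\xi)$, this proves~\eqref{eq:GfromF}.

Let $\theta$ be given. We choose $\xi$ as in~\cite{CLZ}. Take $p\in\Pi(T)$ attaining $F_\theta(T)$, let $h=\max_iH(p_i)$, and write $H(p)=h\xi$ with $\xi\in\Xi$ (if $h=0$, any $\xi$ will do). Theorem~\ref{thm:formula} gives $G_\xi(T)\geq e^h$, and so
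\[
  G_\xi(T)^{\langle\theta,\xi\rangle}\geq e^{\langle\theta,H(p)\rangle}=F_\theta(T).
\]
Together with~\eqref{eq:weak} this proves~\eqref{eq:FfromG}.
\end{proof}

\appendix

\section{Singular values of a product}\label{sec:holder}

We prove Lemma~\ref{lem:holder} by the standard device of making all factors triangular with successive QR decompositions.

\begin{proof}[Proof of Lemma~\ref{lem:holder}]
For $k=0$ the product is the identity and any positive probability vector $q$ will do. Let $k\geq1$, take a singular value decomposition $\sigma_1^{s/2}\cdots\sigma_k^{s/2}=UDU'$, and set $q(j)=D_{jj}^{2/(ks)}$.

Put $Q_k=(U')^*$. For $\ell=k,\dots,1$ in turn, write $\sigma_\ell^{s/2}Q_\ell=Q_{\ell-1}R_\ell$, where $Q_{\ell-1}$ is unitary and $R_\ell$ is upper triangular with positive diagonal. Then $UD=Q_0R_1\cdots R_k$. Uniqueness of the QR decomposition gives $D=R_1\cdots R_k$, and so $D_{jj}=\prod_\ell(R_\ell)_{jj}$.

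Let $v$ be the $j$th column of $Q_\ell$ and put $x_{\ell j}=\langle v,\sigma_\ell v\rangle$, so that $\sum_jx_{\ell j}=\tr\sigma_\ell=1$. By Jensen's inequality for the concave function $x\mapsto x^s$,
\[
  (R_\ell)_{jj}^2\leq\|\sigma_\ell^{s/2}v\|^2=\langle v,\sigma_\ell^sv\rangle\leq x_{\ell j}^s .
\]
The AM--GM inequality now gives
\[
  \sum_jq(j)\leq\sum_j\prod_{\ell=1}^kx_{\ell j}^{1/k}\leq\sum_j\frac1k\sum_{\ell=1}^kx_{\ell j}=1.\qedhere
\]
\end{proof}

\end{document}
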